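\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{{\mathfrak a}}
\newcommand{\Gb}{{\mathfrak b}}
\newcommand{\Gp}{{\mathfrak p}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The strong Lefschetz property for products of linear forms]
{An elementary proof of the strong Lefschetz property for certain
complete intersections defined by products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Harima, Wachi
and Watanabe on the strong Lefschetz property for products of linear forms,
by specializing each complete intersection to a monomial ideal.
\end{abstract}

\maketitle

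\section{Introduction}

A linear form $z$ in a standard graded Artinian algebra
$A=\bigoplus_{i=0}^c A_i$ is a {\em strong Lefschetz (SL) element}
if each map $\times z^d:A_i\to A_{i+d}$ is injective or surjective.
An algebra with such an element is said to have the
{\em strong Lefschetz property} (SLP).
In characteristic zero, monomial complete intersections have the SLP
(\cite{S}, \cite{W}), and the same is expected of all Artinian complete
intersections (cf.\ \cite{MN} Question 3.1).

Harima, Wachi and Watanabe \cite{HWW} confirmed this for two families whose
generators are products of linear forms. In the first family the generators
are $x_i^{d_i}l_i$, where $l_i$ involves no variable after $x_{i+1}$.
In the second the linear factors have algebraically independent coefficients.
Both of their proofs rest on the characterization of the SLP by central
simple modules (\cite{HW} Theorem 1.2). The second also uses Jordan types,
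transcendental field extensions and a double induction.

Here we prove both theorems without these tools. We observe that the SLP
follows from a spanning condition which is open and which passes to larger
ideals. For each family it is then enough to check this condition on one
monomial ideal. The only outside facts we need are the standard ones:
$n$ forms generating an Artinian ideal in $n$ variables are a regular
sequence, and this determines the Hilbert series and the heights of the
ideals generated by subsequences.

Section 2 contains the spanning condition and, for completeness, a proof of
Stanley's theorem on monomial complete intersections. This material is
classical.
The first family is treated in Theorem~\ref{th1} in Section 3.
The plan of passing to a monomial ideal (cf.\ \cite{Wi} Proposition 2.9) and
cutting its quotient into shifted monomial complete intersections is taken
from Juhnke-Kubitzke, Mir\'o-Roig, Murai and Wachi (\cite{KMMW} Section 3).
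They treated a binomial special case by computing a Gr\"obner basis.
Our contribution is Lemmas~\ref{relations} and~\ref{monomial}, which carry
out this plan for the whole family without determining an initial ideal.
The second family is treated in Theorem~\ref{th2} in Section 4. There we only
need the familiar argument that deduces the SLP of a general complete
intersection from Stanley's theorem.

In what follows, $R=K[x_1,\ldots,x_n]$ is a standard graded polynomial ring
over a field $K$ of characteristic zero, and $z=x_1+\cdots+x_n$.

\section{A spanning condition}

\begin{definition}
Let $c\geq 0$ be an integer. A graded ideal $\Ga$ of $R$
{\em satisfies $(S_c)$} if
\[
R_q\subset \Ga+(z^{2q-c}) \quad\text{for all integers } q>c/2.
\]
\end{definition}

For $q>c$ the inclusion just says that $R_q\subset\Ga$, because $2q-c>q$.
So it is enough to consider $c/2<q\leq c+1$. If $\Ga$ satisfies $(S_c)$,
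then so does every graded ideal containing $\Ga$.

\begin{lemma}\label{criterion}
Let $I$ be generated by $n$ forms $f_1,\ldots,f_n$ of positive degree,
and put $c=\sum_i(\deg f_i-1)$. If $I$ satisfies $(S_c)$, then $A=R/I$ is an
Artinian complete intersection and $z$ is an SL element of $A$.
\end{lemma}

\begin{proof}
Since $A_{c+1}=0$, the algebra $A$ is an Artinian complete intersection.
Its Hilbert series is $\prod_i(1+\lambda+\cdots+\lambda^{\deg f_i-1})$,
so $\dim A_i=\dim A_{c-i}$. Hence the surjections
$\times z^{c-2i}:A_i\to A_{c-i}$ $(i<c/2)$ given by $(S_c)$ are bijections.
Now consider $\times z^d:A_i\to A_{i+d}$ with $0\leq i<i+d\leq c$.
If $2i+d\leq c$, it is the first factor of the bijection $A_i\to A_{c-i}$,
so it is injective. Otherwise it is the last factor of the bijection
$A_{c-i-d}\to A_{i+d}$, so it is surjective.
\end{proof}

\begin{lemma}\label{open}
Let $K'$ be a subfield of $K$, and let $G_1,\ldots,G_r$ be forms in
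$x_1,\ldots,x_n$ with coefficients in $K'[t]=K'[t_1,\ldots,t_N]$.
For $\tau\in K^N$, let $\Ga_\tau\subset R$ be the ideal they generate after
the substitution $t=\tau$. If $\Ga_{\tau_0}$ satisfies $(S_c)$ for one point
$\tau_0$, then there is a non-zero $\Delta\in K'[t]$ such that $\Ga_\tau$
satisfies $(S_c)$ whenever $\Delta(\tau)\neq 0$.
\end{lemma}

\begin{proof}
For $c/2<q\leq c+1$, form the coefficient matrix of all monomial multiples
of $G_1,\ldots,G_r,z^{2q-c}$ having degree $q$. Its entries lie in $K'[t]$,
and $R_q\subset\Ga_\tau+(z^{2q-c})$ means that its rank at $\tau$ is
$\dim R_q$. For each $q$ choose a minor of size $\dim R_q$ which is non-zero
at $\tau_0$, and let $\Delta$ be the product of these minors.
\end{proof}

The next result is Stanley's theorem. The proof is the usual
$\mathfrak{sl}_2$ argument (\cite{P}, \cite{W}), written out directly.

\begin{theorem}[\cite{S}, \cite{W}]\label{stanley}
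Let $b_1,\ldots,b_n\geq 0$ and $c=b_1+\cdots+b_n$. Then
$\Gb=(x_1^{b_1+1},\ldots,x_n^{b_n+1})$ satisfies $(S_c)$.
\end{theorem}

\begin{proof}
The algebra $B=R/\Gb$ has the basis $x^e$ $(0\leq e_j\leq b_j)$.
Thus $B_{c+1}=0$, and $e\mapsto b-e$ shows that $\dim B_i=\dim B_{c-i}$.
So it suffices to show that $\times z^m$ is injective on $B_i$ when
$m=c-2i>0$.

Define a linear map $\partial:B\to B$ on the basis by
\[
\partial x^e=\sum_{j:\,e_j>0}e_j(b_j+1-e_j)\,x^e/x_j .
\]
In $\partial(zx^e)-z\,\partial x^e$ the terms $x^ex_k/x_j$ with $k\neq j$
cancel, and the coefficient of $x^e$ is
\[
\sum_j\bigl((e_j+1)(b_j-e_j)-e_j(b_j+1-e_j)\bigr)=c-2\deg x^e .
\]
Applying this $k$ times, we obtain
\begin{equation}\label{commutator}
\partial(z^kv)=z^k\,\partial v+k(m+1-k)\,z^{k-1}v
\qquad (v\in B_i,\ k\geq 1).
\end{equation}
Suppose that $z^mv=0$. Taking $k=m+1$ gives $z^{m+1}\partial v=0$, and so
$z^{m+2}\partial v=0$. Since $\partial v\in B_{i-1}$, induction on $i$ gives
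$\partial v=0$ (for $i=0$ this is automatic). Now (\ref{commutator}) with
$k=m,m-1,\ldots,1$ gives in turn $z^{m-1}v=0,\ldots,v=0$.
\end{proof}

\section{First theorem}

\begin{theorem}[\cite{HWW} Section 3]\label{th1}
Let $d_1,\ldots,d_n$ be positive integers, and let
$l_i=\sum_{j=1}^n a_{ij}x_j$ $(1\leq i\leq n)$ be linear forms with
$a_{ij}=0$ for $j>i+1$. Put $f_i=x_i^{d_i}l_i$. If $I=(f_1,\ldots,f_n)$ is an
Artinian complete intersection ideal, then $A=R/I$ has the SLP.
\end{theorem}

We first write down the monomial ideal used in the proof.
Call $x_j$ {\em linked} if $2\leq j\leq n$ and $a_{j-1,j}\neq 0$.
Put $\eps_j=1$ if $x_j$ is linked, and $\eps_j=0$ for all other $j$ in
$\{1,\ldots,n+1\}$. In particular $\eps_1=\eps_{n+1}=0$.
For $1\leq i<j\leq n+1$, put
\[
D(i,j)=d_i+\cdots+d_{j-1},
\qquad
u_{ij}=
\begin{cases}
x_i^{D(i,j)}x_j & \text{if } \eps_j=1,\\
x_i^{D(i,j)+1} & \text{if } \eps_j=0.
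\end{cases}
\]
Let $J$ be the ideal generated by all the $u_{ij}$, and let
$c=d_1+\cdots+d_n$.

The following lemma relates $I$ to $J$. It iterates an observation used in
\cite{HWW}, namely that $x_1$ is a multiple of $x_2$ modulo $l_1$.

\begin{lemma}\label{relations}
For $1\leq i<j\leq n+1$, the ideal $I+(x_1,\ldots,x_{i-1})$ contains
$x_i^{D(i,j)}l_{j-1}$. If $\eps_j=0$, it also contains $x_i^{D(i,j)+1}$.
\end{lemma}

\begin{proof}
Since $(f_1,\ldots,f_k)$ has height $k$, we have the following.
\begin{itemize}
\item[$(*)$] If an ideal generated by $k$ linear forms in $x_1,\ldots,x_k$
contains $f_1,\ldots,f_k$, then it equals $(x_1,\ldots,x_k)$.
\end{itemize}
Fix $i$, and put $\Gp_k=(x_1,\ldots,x_{i-1},l_i,\ldots,l_{k-1})$ for
$i\leq k\leq n+1$. For $k\leq n$, applying $(*)$ to $\Gp_k+(x_k)$ shows that
$x_i$ is a multiple of $x_k$ modulo $\Gp_k$. Hence
$x_i^{d_k}l_k\in\Gp_k+(f_k)$, and so $x_i^{d_k}\Gp_{k+1}\subset I+\Gp_k$.
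Using this for $k=j-1,\ldots,i$, we get
\[
x_i^{D(i,j)}\,\Gp_j\subset I+\Gp_i=I+(x_1,\ldots,x_{i-1}).
\]
Now $l_{j-1}\in\Gp_j$. If $\eps_j=0$, then the $j-1$ generators of $\Gp_j$
involve only $x_1,\ldots,x_{j-1}$, so $(*)$ gives $x_i\in\Gp_j$ as well.
\end{proof}

\begin{lemma}\label{monomial}
The ideal $J$ satisfies $(S_c)$.
\end{lemma}

\begin{proof}
Suppose that some monomial $u$ of degree $q>c/2$ lies outside
$\Ga=J+(z^{2q-c})$. Keeping $q$ fixed, choose $u$ divisible by as many
distinct linked variables as possible. Let $s$ be the number of these
variables and $p$ their product. List the indices $j$ such that $\eps_j=0$
or $x_j\mid p$ as
\[
1=i_0<i_1<\cdots<i_r=n+1,
\]
and put $b_k=D(i_k,i_{k+1})-\eps_{i_k}-\eps_{i_{k+1}}\geq -1$ for
$0\leq k<r$. Then
\[
u_{i_k,i_{k+1}} \text{ divides } p\,x_{i_k}^{b_k+1}
\qquad\text{and}\qquad
b_0+\cdots+b_{r-1}=c-2s .
\]
Since $p\notin J$, no $b_k$ equals $-1$.

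Let $\Gb$ be the ideal generated by the powers $x_{i_k}^{b_k+1}$
$(0\leq k<r)$ and by the remaining variables, which are exactly the linked
variables not dividing $p$. By Theorem~\ref{stanley}, $\Gb$ satisfies
$(S_{c-2s})$. As $u/p$ has degree $q-s>(c-2s)/2$, it lies in
$\Gb+(z^{2q-c})$. Therefore
\[
u\in p\,\Gb+(z^{2q-c}).
\]
Each monomial of degree $q$ in $p\,\Gb$ belongs to $J$ or is divisible by
$s+1$ distinct linked variables. By the choice of $u$, it lies in $\Ga$ in
either case. Hence $u\in\Ga$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Lemma~\ref{relations}, $I$ contains a form $g_{ij}$ of degree
$D(i,j)+1\leq c+1$ which is congruent modulo $(x_1,\ldots,x_{i-1})$ to
$x_i^{D(i,j)}l_{j-1}/a_{j-1,j}$ if $\eps_j=1$, and to $x_i^{D(i,j)+1}$ if
$\eps_j=0$. Thus $u_{ij}$ is a term of $g_{ij}$, and every other monomial of
$g_{ij}$ is either divisible by some $x_k$ with $k<i$, or, when $\eps_j=1$,
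equal to $x_i^{D(i,j)}x_k$ with $k<j$.

Give $x_k$ the weight $w_k=(c+2)^{n-k}$. The weight $w(u_{ij})$ is at most
$(c+1)w_i$, which is less than $w_k$ for $k<i$. Also $w_j<w_k$ for $k<j\leq n$.
So $u_{ij}$ is the only term of least weight in $g_{ij}$. Consequently
\[
G_{ij}=t^{-w(u_{ij})}\,g_{ij}(t^{w_1}x_1,\ldots,t^{w_n}x_n)
\]
has coefficients in $K[t]$ and becomes $u_{ij}$ at $t=0$.

By Lemmas~\ref{monomial} and~\ref{open}, the ideal $\Ga_\tau$ generated by
the $G_{ij}$ at $t=\tau$ satisfies $(S_c)$ for all but finitely many
$\tau\in K$. Choose such a $\tau\neq 0$, and let $\varphi$ be the
automorphism $x_k\mapsto\tau^{w_k}x_k$ of $R$. Then $\varphi(I)$ contains
$\Ga_\tau$, so it satisfies $(S_c)$. By Lemma~\ref{criterion},
$A\cong R/\varphi(I)$ has the SLP.
\end{proof}

\begin{remark}
The argument gives slightly more than the statement.
\begin{itemize}
\item[(1)]
The form $\sum_k\tau^{-w_k}x_k$ is an SL element of $A$ for all but finitely
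many non-zero $\tau\in K$.
\item[(2)]
The factor $x_k^{d_k}$ of $f_k$ may be replaced by any form $h_k$ of degree
$d_k$ in $x_1,\ldots,x_k$, provided that $I$ is still Artinian.
Indeed, the shape of this factor was needed only in Lemma~\ref{relations}.
There $\Gp_k$ still contains $f_1,\ldots,f_{k-1}$, so $\Gp_k$ and
$\Gp_k+(h_k)$ have heights $k-1$ and $k$. Hence $K[x_1,\ldots,x_k]$ modulo
the generators of $\Gp_k$ is a polynomial ring in one variable in which
$h_k\neq 0$. This gives $x_i^{d_k}\in\Gp_k+(h_k)$ for $i\leq k$, and the rest
of the proof is unchanged.
\end{itemize}
\end{remark}

\section{Second theorem}

\begin{theorem}[\cite{HWW} Section 4]\label{th2}
Let $m_i$ and $d_{ij}$ $(1\leq i\leq n,\ 1\leq j\leq m_i)$ be positive
integers, and put
\[
F_i=\prod_{j=1}^{m_i}L_{ij}^{d_{ij}},
\qquad
L_{ij}=\sum_{k=1}^n\xi_k^{(i,j)}x_k ,
\]
where the elements $\xi_k^{(i,j)}\in K$ are algebraically independent over
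$\Q$. Then $I=(F_1,\ldots,F_n)$ is an Artinian complete intersection ideal,
and $R/I$ has the SLP. In fact $z$ is an SL element of $R/I$.
\end{theorem}

\begin{proof}
Put $c=\sum_i(\deg F_i-1)$. Replace the $\xi_k^{(i,j)}$ by indeterminates.
This gives a family of ideals $\Ga_\tau$ as in Lemma~\ref{open}, with $K'=\Q$
and $\Ga_\xi=I$. At the point where $L_{ij}=x_i$ for all $i$ and $j$, the
ideal is $(x_1^{\deg F_1},\ldots,x_n^{\deg F_n})$, which satisfies $(S_c)$ by
Theorem~\ref{stanley}. The polynomial $\Delta$ of Lemma~\ref{open} is
non-zero and has rational coefficients, so $\Delta(\xi)\neq 0$ by algebraic
independence. Hence $I$ satisfies $(S_c)$, and Lemma~\ref{criterion} gives
all the assertions.
\end{proof}

\end{document}
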